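# Sharp polaron–trimer transition of an impurity in a double Fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mobile impurity coupled by a two-channel interaction to a balanced ideal gas of spin 1/2 fermions, in the thermodynamic limit and with any number of particle-hole pairs. We prove that, for every coupling strength and every finite impurity mass, the polaron and the trimer are distinct phases that no crossover connects. For a particle-hole symmetric bath there is a single transition, located exactly at resonance. A dimer pole can occur only where the polaron and trimer poles coexist. For a narrow resonance, with no symmetry assumed, the transition is unique, direct and first order.

---

The polaron of Landau and Pekar [1] is the standard example of a particle dressed by its environment. Ultracold atoms realize it with a tunable interaction. In a spin-polarized Fermi sea, variational and diagrammatic calculations find that the dressed impurity gives way to a molecule at strong attraction [2–4]. When the impurity attracts both components of a spin 1/2 gas, it can also bind one atom of each spin into a trimer. In a superfluid, which conserves the particle number only modulo two, variational studies connect the polaron and the trimer smoothly [5,6].

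Alhyder, Leyronas and Chevy [7] asked whether this crossover survives without pairing. They minimized the energy numerically over a family of states with at most two particle-hole pairs, and found a first-order transition. Fixed-node Monte Carlo calculations have since found trimers in interacting baths [8], but do not decide how they connect to the polaron. A truncated calculation cannot settle this question, since it misses the orthogonality catastrophe [9], which makes the evolution smooth for a static impurity. Recoil is expected to restore sharp quasiparticles, on the basis of effective actions [10], of the mass-gap approximation [11] and of diagrammatic Monte Carlo for one spin component [12].

Here we prove that the transition is sharp, with no truncation. The two Fermi seas contribute the same real determinant, so the impurity paths have a positive weight. Such positivity is familiar from mass inequalities and from attractive fermions [13]. We combine it with a Mermin–Wagner twist [14] of the impurity path, which controls the soft particle-hole pairs at arbitrary coupling.

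We set $\hbar=1$. A bath mode has energy $\xi$, measured from the Fermi level, and momentum $k(\xi)\mathbf n$, where $\mathbf n$ is a unit vector in three dimensions and $\int d\mathbf n=1$. The impurity has mass $M$, position $\mathbf X$ and momentum $\mathbf p$. It carries a closed-channel orbital $d_s$ with detuning $\varepsilon$:

$$
H=\frac{\mathbf p^2}{2M}+\varepsilon\sum_s d_s^\dagger d_s+\sum_s\int d\xi\,d\mathbf n\,\Big[\xi\,a^\dagger_{\xi\mathbf ns}a_{\xi\mathbf ns}+\sqrt{J(\xi)}\,\big(e^{ik(\xi)\mathbf n\cdot\mathbf X}d_s^\dagger a_{\xi\mathbf ns}+{\rm h.c.}\big)\Big].\tag{1}
$$

The energy $\xi$ runs over a bounded interval around $0$, outside which $J=0$. The functions $J$ and $k$ are bounded, and Lipschitz near $0$, with $k(0)=k_F>0$. Atoms of mass $m$ with coupling $\Lambda$ and a momentum cutoff have $k=(k_F^2+2m\xi)^{1/2}$ and $J=\Lambda^2mk/2\pi^2$.

Equation (1) differs from the two-channel model of Ref. [7] in two respects. The closed channel can hold one atom of each spin, and the mass of these atoms is left out of the recoil. There is no interaction between the two spins, so only the recoil correlates them.

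We work in the Fock space of particles and holes above the infinite Fermi seas, whose energy is subtracted. Let $H(\mathbf P)$ be the Hamiltonian at total momentum $\mathbf P$, and let $E$ be the bottom of the spectrum over all $\mathbf P$. A ground state is a normalizable eigenvector of some $H(\mathbf P)$ with eigenvalue $E$. The charges

$$Q_s=d_s^\dagger d_s+N_s^{\rm particles}-N_s^{\rm holes}$$

are conserved. The bare polaron $\Omega_0$ has an empty orbital and unperturbed seas. The bare dimer and trimer are $\Omega_1=d_\uparrow^\dagger\Omega_0$ and $\Omega_2=d_\uparrow^\dagger d_\downarrow^\dagger\Omega_0$. The residue $Z_q(\mathbf P)$ is the weight of $\Omega_q$ in the eigenspace of $H(\mathbf P)$ at $E$, and $Z_q=Z_q(0)$.

With $S(y)=\sin y/y$, we measure the particle-hole asymmetry of the bath by

$$
w=\int_0^\infty\frac{d\xi}{\xi}\,\sup_{x\ge0}\big|J(\xi)S(k(\xi)x)-J(-\xi)S(k(-\xi)x)\big|.\tag{2}
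$$

It is finite because $|S(kx)-S(k'x)|\le2|\ln(k/k')|$.

**Theorem 1.** *For every $J$ and every finite $M$:*

*(a) If $\varepsilon>w$, then $Z_0>0$ and every ground state has $Q_\uparrow=Q_\downarrow=0$. Hence $Z_1=Z_2=0$.*

*(b) If $\varepsilon<-w$, then $Z_2>0$ and every ground state has $Q_\uparrow=Q_\downarrow=1$. Hence $Z_0=Z_1=0$.*

*(c) For all $\varepsilon$ and $\mathbf P$, $Z_1(\mathbf P)^2\le Z_0Z_2$.*

The polaron residue is thus positive on one half-line and identically zero on another, which rules out an analytic crossover.

If $J$ and $k$ are even, then $w=0$. This covers the usual description of a heavy particle in a wide band, where all momenta are placed on the Fermi sphere. The transition is then at $\varepsilon=0$, where the static phase shift is $\pi/2$, for every coupling and mass. For a parabolic band coupled only within $|\xi|<D\le E_F$, Eq. (2) gives $w\le\sqrt2\,J(0)D/E_F$, which is small compared with the resonance width $\pi J(0)$ when $D\ll E_F$.

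**Theorem 2.** *Let $J=\Lambda^2J_1$, with $J_1$, $k$ and $M$ fixed and $\Lambda$ small enough. There is a single $\varepsilon_c\in[-w,w]$ such that*

$$
\begin{aligned}
Z_0&=1-O(\Lambda^2),\quad Z_1=Z_2=0&&\text{for }\varepsilon>\varepsilon_c,\\
Z_2&=1-O(\Lambda^2),\quad Z_0=Z_1=0&&\text{for }\varepsilon<\varepsilon_c,
\end{aligned}
$$

*uniformly in $\varepsilon$. At $\varepsilon_c$ the slope $dE/d\varepsilon$ jumps by $2+O(\Lambda^2)$.*

We start from a path representation. Let $\mathbf P_f$ be the momentum of the bath, and let $\mathbb E$ be the average over a Brownian path $\mathbf X_\tau$ of variance $\tau/M$ per component. Then $e^{-\tau(\mathbf P-\mathbf P_f)^2/2M}=\mathbb E\,e^{i(\mathbf P-\mathbf P_f)\cdot\mathbf X_\tau}$. The coupling in Eq. (1) is a bounded operator, so its Dyson series converges. For a given path the two spins evolve independently, and $G_q(T)=\langle\Omega_q|e^{-TH(\mathbf P)}|\Omega_q\rangle$ becomes

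$$
G_0=\mathbb E\big[e^{i\mathbf P\cdot\mathbf X_T}D_0^2\big],\qquad
G_1=\mathbb E\big[e^{i\mathbf P\cdot\mathbf X_T}D_0D_1\big],\qquad
G_2=\mathbb E\big[e^{i\mathbf P\cdot\mathbf X_T}D_1^2\big].\tag{3}
$$

Here $D_0$ and $D_1$ are the return amplitudes of one spin component with the orbital empty and full. By Wick's theorem, they depend on the path only through the real kernel $\Sigma(\mathbf X_\tau-\mathbf X_{\tau'},\tau-\tau')$, where

$$
\Sigma(\mathbf x,t)={\rm sgn}(t)\int_{\xi t>0}d\xi\,J(\xi)\,e^{-\xi t}\,S(k(\xi)|\mathbf x|).\tag{4}
$$

Both amplitudes are therefore real. The Cauchy–Schwarz inequality bounds $G_1^2$ at momentum $\mathbf P$ by $G_0G_2$ at zero momentum. Multiplying by $e^{2ET}$ and letting $T\to\infty$ proves (c).

We now consider the polaron side $\varepsilon>w$. From here on $G_0$ is taken at $\mathbf P=0$, and $C$ denotes constants that depend on neither $T$ nor the path. Wick's theorem gives the Fredholm determinant

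$$D_0=\det(1-g_0\Sigma)$$

on $L^2[0,T]$, with $g_0(\tau,\tau')=\theta(\tau-\tau')e^{-\varepsilon(\tau-\tau')}$. The propagator $g$ of the orbital is the inverse of $K=\partial_\tau+\varepsilon-\Sigma$, with boundary condition $\phi(0)=0$.

With this condition ${\rm Re}\langle\phi,\partial_\tau\phi\rangle\ge0$. The symmetric part of $\Sigma$ has norm at most $w$, by Schur's test and Eq. (2). Therefore, for every path,

$$\|g\|\le(\varepsilon-w)^{-1}.\tag{5}$$

The same bound holds while $\Sigma$ is scaled down to zero, so $D_0>0$. We write $\langle\cdot\rangle$ for the average in the probability measure of weight $D_0^2/G_0(T)$.

Near $\xi=0$, the function $S(k|\mathbf x|)$ and its derivatives are $O(1/(1+|\mathbf x|))$. The other modes decay exponentially in $t$. Hence, for $j=0,1,2$,

$$
|\nabla_{\mathbf x}^j\Sigma|\le CB,\qquad B(\mathbf x,t)^2=\frac1{(1+\mathbf x^2)(1+t^2)}+\frac1{(1+t^2)^2}.\tag{6}
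$$

Since $g=g_0+g_0\Sigma g=g_0+g\Sigma g_0$, all rows and columns of $g$ have $L^2$ norm at most $C$. For a real function $u(\tau)$ we have $[u,g]=g(\dot u+[u,\Sigma])g$. In the Hilbert–Schmidt norm this gives

$$
\|[u,g]\|_{\rm HS}\le C\big(\min\{\|\dot u\|_1,\|\dot u\|_2\}+\|[u,\Sigma]\|_{\rm HS}\big).\tag{7}
$$

By approximation, Eq. (7) also holds for a step function, with $\|\dot u\|_1=1$.

The central step is to show that the path spreads. Define

$$
h(t)=\sup\Big\langle\frac1{1+|\mathbf X_{\tau_2}-\mathbf X_{\tau_1}|^2}\Big\rangle\le1,
$$

where the supremum runs over all $T$ and all $|\tau_2-\tau_1|\ge t$. We deform the path by $y\,u(\tau)$ along axis $i$, and write $\partial_i$ for the derivative at $y=0$. Gaussian integration by parts, as used for bosonic baths in Ref. [15], gives

$$
\langle\partial_iF\rangle=\langle F\,\mathcal S_i\rangle,\qquad \mathcal S_i=M\int\dot u\,dX^i-2\,\partial_i\ln D_0 .
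$$

Taking $F=\mathcal S_i$ yields $\langle\mathcal S_i^2\rangle=M\|\dot u\|_2^2-2\langle\partial_i^2\ln D_0\rangle$, where

$$
\partial_i^2\ln D_0=-{\rm Tr}\,(g\,\partial_i^2\Sigma)-{\rm Tr}\,(g\,\partial_i\Sigma)^2 .
$$

Each derivative of $\Sigma$ brings a factor $\Delta u=u(\tau)-u(\tau')$. In the first trace we attach one such factor to $g$ and use Eq. (7). In the second we use Eq. (5). Both traces are then bounded by $C(\|\dot u\|_2^2+\iint(\Delta u)^2B^2)$.

Now suppose that $u(\tau_2)-u(\tau_1)=1$, and set $\mathbf Y=\mathbf X_{\tau_2}-\mathbf X_{\tau_1}$. The vector field $\mathbf F=\mathbf Y/(1+\mathbf Y^2)$ satisfies

$${\rm div}\,\mathbf F\ge\frac1{1+\mathbf Y^2}\ge|\mathbf F|^2 .$$

Integration by parts and the Cauchy–Schwarz inequality give $\langle(1+\mathbf Y^2)^{-1}\rangle\le\sum_i\langle\mathcal S_i^2\rangle$. We also have $\int d\tau\,[u(\tau+r)-u(\tau)]^2\le r^2\|\dot u\|_2^2$, which absorbs the second term of $B^2$. We obtain

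$$
\Big\langle\frac1{1+\mathbf Y^2}\Big\rangle\le C\|\dot u\|_2^2+C\iint d\tau\,d\tau'\,(\Delta u)^2\,\frac{h(|\tau-\tau'|)}{1+(\tau-\tau')^2}.\tag{8}
$$

The constant in Eq. (8) is not small. We compensate for it with a logarithmic twist,

$$
u(\tau)=\min\Big\{1,\ \frac{\ln_+(t/|\tau-\tau_2|)}{\ln\kappa}\Big\},
$$

for which $\|\dot u\|_2^2\le2\kappa/(t\ln^2\kappa)$. The integral $\iint(\Delta u)^2/(\tau-\tau')^2$ is $2\pi$ times the Dirichlet energy of the harmonic extension of $u$ to the half-plane. Comparison with the radial extension bounds it by $2\pi^2/\ln\kappa$. Splitting Eq. (8) at $|\tau-\tau'|=\sqrt t$, we find for $t\ge1$

$$
h(t)\le\frac{C_\kappa}{\sqrt t}+\frac{C}{\ln\kappa}\,h(\sqrt t),
$$

with $C$ independent of $\kappa$. We choose $C/\ln\kappa\le1/8$. Induction from $\sqrt t$ to $t$ then gives

$$h(t)\le C/\ln^2t\qquad(t\ge2).\tag{9}$$

This decay is enough to remove the orthogonality catastrophe. Let $E_0$ be the bottom of the spectral measure of $\Omega_0$. The mass of this measure at $E_0$ is at least $\limsup_T G_0(T)^2/G_0(2T)$ [16]. To see this, apply the Cauchy–Schwarz inequality on a small interval above $E_0$; the rest of the spectrum is exponentially negligible.

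On $[0,2T]$, let $\Sigma_\times$ be the part of $\Sigma$ that joins the two halves. Since $g_0$ is retarded, removing $\Sigma_\times$ turns $D_0$ into the product $D_LD_R$ of the determinants of the halves. Equations (5)–(7) remain true while $\Sigma_\times$ is switched on, and the logarithmic derivative of the determinant is $-{\rm Tr}\,g\Sigma_\times$. Only the blocks of $g$ that join the halves contribute. Equation (7), with $u$ a step at $T$, therefore gives

$$\big|\ln(D_0/D_LD_R)\big|\le C\big(1+\|\Sigma_\times\|_{\rm HS}^2\big).$$

By Eqs. (6) and (9), $\langle\|\Sigma_\times\|^2_{\rm HS}\rangle\le C+C\int_2^\infty h(t)\,dt/t$ is bounded uniformly in $T$. Brownian increments are independent, so Jensen's inequality gives

$$
\frac{G_0(T)^2}{G_0(2T)}=\Big\langle\Big(\frac{D_LD_R}{D_0}\Big)^2\Big\rangle\ge e^{-C}.\tag{10}
$$

The polaron propagator thus has a pole at $E_0$.

It remains to compare $E_0$ with the other sectors. Let $\Psi$ be obtained from $\Omega_0$ by creating $d$ atoms, particles and holes with bounded wave functions. Such vectors span a dense set. Wick's theorem gives

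$$\langle\Psi|e^{-TH(\mathbf P)}|\Psi\rangle=G_0(T)\,\langle e^{i\mathbf P\cdot\mathbf X_T}\mathcal W\rangle,$$

where $\mathcal W$ is a fixed polynomial in contractions of operators placed at the ends $0$ and $T$.

Each contraction has the form $c+\langle v,gv'\rangle$. For a bath operator, $v$ is its free propagator to the impurity. For a $d$ operator, $v$ is $\Sigma$ applied to $g_0$, by the identity $g=g_0+g_0\Sigma g_0+g_0\Sigma g\Sigma g_0$. In both cases $|v(\tau)|\le C/(1+\ell)$, where $\ell$ is the distance from $\tau$ to the end carrying the operator. The term $c$ is bounded, and it is $O(1/T)$ for operators at opposite ends. Hence $|\mathcal W|\le C$. Since $G_0(T)\le e^{-E_0T}$, we conclude that $H(\mathbf P)\ge E_0$ for all $\mathbf P$. Thus $E=E_0$ and $Z_0>0$.

If $\Psi$ has a nonzero charge, every term of $\mathcal W$ contains a contraction between opposite ends. For $v$ attached to $T$ and $v'$ attached to $0$, we take $u=\tau/T$ and write

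$$
\langle v,gv'\rangle=\langle(1-u)v,gv'\rangle+\langle v,g\,uv'\rangle+\langle v,[u,g]v'\rangle .
$$

The opposite orientation is treated in the same way. The first two terms are $O(T^{-1/2})$. The third tends to zero in mean by Eq. (7), because

$$\langle\|[u,\Sigma]\|^2_{\rm HS}\rangle\le\frac CT\Big(1+\int_0^Th\Big)\to0 .$$

Therefore $\Psi$ is orthogonal to every ground state, which proves (a).

The trimer side follows from the substitution $d_s\to d_s^\dagger$, $a_{\xi\mathbf ns}\to-a^\dagger_{-\xi,-\mathbf n,s}$. Up to a constant, it maps Eq. (1) onto the same model with $-\varepsilon$, $J(-\xi)$ and $k(-\xi)$. It preserves $w$, exchanges $\Omega_0$ and $\Omega_2$, and sends $Q_s$ to $1-Q_s$. This proves (b).

We next turn to narrow resonances. The last section establishes two facts for small $\Lambda$, uniformly in $\varepsilon$:

(i) Every ground state contains on average $O(\Lambda^2)$ particles and holes.

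(ii) At least one of $Z_0,Z_1,Z_2$ is $1-O(\Lambda^2)$.

By (c), if $Z_1$ is close to one, so are $Z_0$ and $Z_2$. For every $\varepsilon$, one of $Z_0$ and $Z_2$ is therefore $1-O(\Lambda^2)$.

By (i), a ground state of definite charges has orbital occupation $Q_\uparrow+Q_\downarrow+O(\Lambda^2)$, with $Q_s\in\{0,1\}$. This occupation is the slope of a line supporting the concave function $E(\varepsilon)$. The total charge of the ground states is thus nonincreasing in $\varepsilon$.

Let $\varepsilon_c$ be the infimum of the detunings with a neutral ground state. It lies in $[-w,w]$ by Theorem 1. Above $\varepsilon_c$, all ground states are neutral by monotonicity. Below it $Z_0=0$, so $Z_1=0$ and $Z_2=1-O(\Lambda^2)$. The slopes on the two sides are $O(\Lambda^2)$ and $2+O(\Lambda^2)$. This proves Theorem 2.

In conclusion, the absence of a crossover in a normal double Fermi sea does not depend on a variational truncation. The polaron and the trimer are ground states with different conserved charges, and recoil keeps them normalizable. Pairing destroys this conservation law, in agreement with Refs. [5,6], while an infinite mass destroys the normalizability.

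Our results have two limits. They are proved for Eq. (1), and not for the singly occupied closed channel of Ref. [7], for which the factorization (3) fails. Also, the order of the transition is determined only for narrow resonances. For a broad resonance in a parabolic band, where Efimov trimers appear, Theorem 1 proves that a transition occurs in $[-w,w]$ but does not locate it further. The positive weight in Eq. (3) suggests that this window could be studied by Monte Carlo sampling with no sign problem.

## Narrow-resonance calculation

We prove (i) and (ii). The infrared gap, the pull-through formula and the induction on scales follow the treatment of massless bosons in Ref. [17]. Auxiliary copies of the field were used in Ref. [18].

We choose the energy unit so that $k$ is continuous and larger than $k_F/2$ for $|\xi|\le1$. Let $\alpha_\nu$, with $\nu=(\xi,\mathbf n,s)$, annihilate a particle or a hole. The coupling is $\int d\nu\sqrt J\,(\alpha_\nu^\dagger O_\nu+{\rm h.c.})$, where $O_\nu=d_se^{-ik\mathbf n\cdot\mathbf X}$ for $\xi>0$ and $O_\nu=-d_s^\dagger e^{ik\mathbf n\cdot\mathbf X}$ for $\xi<0$.

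For $0\le\rho\le1$, let $H_\rho$ have excitation energies $\omega_\nu=\max(|\xi|,\rho)$, and let $E_\rho$ be the bottom of its spectrum. We set $L=H_\rho-E_\rho$ and $\Pi_\lambda=\mathbf 1(L\le\lambda)$. For auxiliary "spectator" fermions $\beta_\nu$ and a function $\phi$ supported in $|\xi|\le1$, define

$$A(\phi)=\int d\nu\,\big(\phi(\nu)\,O_\nu^\dagger\beta_\nu+{\rm h.c.}\big),\qquad\|A(\phi)\|\lesssim\|\phi\|_2 .$$

We will prove that, for a constant $b\ge1$ and for $\delta=\Lambda b$ small,

$$\|\Pi_\lambda A(\phi)\Pi_\lambda\|\le b\,\lambda^{2/3}\|\phi\|_2\qquad\text{for all }\lambda>0\text{ and all }\rho.\tag{11}$$

Constants hidden in $\lesssim$ depend only on $J_1$, $k$ and $M$.

Put $\sigma=320\lambda$ and $r=\sqrt{M\sigma}$. Fix $\lambda_0$ so that $\sigma<1/2$ and $r<k_F/4$ whenever $\lambda\le\lambda_0$. Then choose $b$ so that Eq. (11) is trivial for $\lambda\ge\lambda_0$. The projector $\mathcal P=\mathbf 1(|\mathbf P|\le r)$ commutes with $L$. Moreover $\mathcal PA\mathcal P=0$, since $A$ changes $\mathbf P$ by more than $k_F/2$.

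We assume Eq. (11) at all scales $\ge2\lambda$ and derive it at scale $\lambda$. By monotonicity it holds with $2b$ at all scales $\ge\lambda$. Concentrating $\phi$ on one mode gives the same bound for $O_\nu$. It extends to each fixed $\mathbf P$, up to a constant, because the resolvent is continuous in $\mathbf P$.

*Number of excitations.* Let $\rho\ge\sigma$. The identity $\alpha_\nu L=(L+\omega_\nu)\alpha_\nu+\sqrt J\,O_\nu$ gives

$$
\alpha_\nu\Pi_{\rho/2}=-\sqrt J\int_0^\infty dt\;e^{-t(L+\omega_\nu)}O_\nu\,e^{tL}\Pi_{\rho/2}.
$$

Splitting $L+\omega_\nu$ into dyadic intervals bounds the norm of this operator by a constant times $\delta\,\omega_\nu^{-1/3}$. Let $N$ count all particles and holes, and let $N_{2\rho}$ count those with $|\xi|<2\rho$. Every state with $L\le\rho/2$ then satisfies

$$\langle N\rangle\lesssim\delta^2,\qquad\langle N_{2\rho}\rangle\lesssim\delta^2\rho^{1/3}.\tag{12}$$

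A sector of given charges and momentum contains at most one state with $N=0$. Its spectrum in $L\le\rho/2$ is therefore empty or a single simple eigenvalue.

*Dispersion.* We claim that, for $\rho\ge\sigma$,

$$H_\rho(\mathbf P)-E_\rho\ge\min\{\rho/8,\ \mathbf P^2/8M\}.\tag{13}$$

Let $\mathcal E_\rho(\mathbf P)\le E_\rho+\rho/8$ be an eigenvalue in some charge sector, and set $\mathbf v=(\mathbf P-\mathbf P_f)/M$. The inequality $H_\rho(\mathbf P+\mathbf q)\ge E_\rho$ reads $\pm\mathbf q\cdot\mathbf v\le L+\mathbf q^2/2M$. It has two consequences.

First, $|\nabla\mathcal E_\rho|^2\le2(\mathcal E_\rho-E_\rho)/M$. Second, for a small constant $c$, analytic perturbation theory applies in the complex ball $|\mathbf q|\le c\sqrt\rho$, where the eigenvalue moves by at most $\rho/8$. Its third derivatives are thus $\lesssim\rho^{-1/2}$ in half of that ball.

For real $\mathbf q$ in the ball, the variational principle and Eq. (12) give

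$$0\le\mathcal E_{2\rho}-\mathcal E_\rho\lesssim\delta^2\rho^{4/3}.$$

In particular $\mathcal E_{2\rho}(\mathbf P)\le E_{2\rho}+2\rho/8$, so the argument can be repeated at $2\rho$. Taking finite differences with step of order $(\delta^2\rho^{1/3})^{1/3}\sqrt\rho$ shows that the two Hessians at $\mathbf P$ differ by $\lesssim(\delta^2\rho^{1/3})^{1/3}$. These errors sum to $\lesssim\delta^{2/3}$ up to a final scale in $(1/2,1]$.

At that scale, projecting the eigenvalue equation on the state with $N=0$ shows that $\mathcal E$ is within $O(\Lambda)$ of the free dispersion. By the same finite differences, its Hessian is within $O(\Lambda^{1/3})$ of $1/M$. The Hessian of $\mathcal E_\rho$ at $\mathbf P$ is therefore at least $1/2M$. Since $\mathcal E_\rho$ is radial, the tangential eigenvalue of this Hessian is $\mathcal E_\rho'/|\mathbf P|$. Hence $|\mathbf P|\le2M|\nabla\mathcal E_\rho|$, and the gradient bound gives Eq. (13).

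If $\rho\ge\sigma$, Eq. (13) implies $\Pi_\lambda\le\mathcal P$, and the left side of Eq. (11) vanishes. We now take $\rho<\sigma$.

*Products of resolvents.* Let $\hat L$ be $L$ plus any nonnegative energies of spectators, and let $R=(\hat L+\lambda)^{-1}$. Set $\lambda_i=2^i\lambda$ and $x_i=\min(\lambda_i,1)^{2/3}$. Between dyadic spectral blocks $i$ and $j$ of $\hat L+\lambda$, a normalized $A$ has norm $\lesssim b(x_i+x_j)$. We have

$$
\sum\lambda_i^{-1}\lesssim\lambda^{-1},\qquad\sum x_i\lambda_i^{-1}\lesssim\lambda^{-1/3},\qquad\sum x_i^2\lambda_i^{-1}\lesssim1,\qquad\sum x_i\lambda_i^{-1/2}\lesssim1 .
$$

Expanding the products of the factors $x_i+x_j$ gives, for normalized couplings,

$$
\begin{aligned}
\|R^{1/2}AR^{1/2}\|&\lesssim b\lambda^{-1/2},&\|RAR\|&\lesssim b\lambda^{-4/3},\\
\|RARA'R\|&\lesssim b^2\lambda^{-2},&\|RARA'RA''R\|&\lesssim b^3\lambda^{-7/3}.
\end{aligned}\tag{14}
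$$

These bounds also hold with $O_\nu$ in place of a coupling, and with a positive constant added to $\hat L$ in any factor.

*Removal of soft excitations.* We add an empty spectator copy of the modes $|\xi|<\sigma$, with the same energies $\omega_\nu$, and include these energies in $\hat L$. Let $U_\theta$ rotate each such mode into its copy by the angle $\theta$. It commutes with the free Hamiltonian and with all earlier spectator couplings. With a suitable orientation,

$$
\frac d{d\theta}U_\theta^\dagger\hat LU_\theta=U_\theta^\dagger WU_\theta,\qquad W=A(\sqrt J\,\mathbf 1_{|\xi|<\sigma}),
$$

where $W$ is built with the new copy. Its form factor has norm $\lesssim\Lambda\lambda^{1/2}$.

Let $\mathcal V$ project onto the states whose physical modes $|\xi|<\sigma$ are empty. Then $U_{\pi/2}$ maps states with an empty copy into the range of $\mathcal V$, and its vacuum element in the copy equals $\mathcal V$. We need two properties of this rotation.

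First, Eq. (14) gives $\|[U_\theta,R]\|\lesssim\delta\lambda^{-5/6}$. Let $\mu=\lambda$ or $2\lambda$. The spectra of $R$ on $\hat L\le\mu$ and on $\hat L>2\mu$ are separated by a distance of order $1/\lambda$. So $U_\theta$ maps a unit vector with $\hat L\le\mu$ to within $\eta\lesssim\delta\lambda^{1/6}$ of the subspace $\hat L\le2\mu$.

Second, Eq. (14) gives $\pm W\lesssim\delta(\hat L+\lambda)$, and hence $U_\theta^\dagger(\hat L+\lambda)U_\theta\le2(\hat L+\lambda)$. For $\Xi$ with $L\le4\lambda$, this implies $\langle\mathcal V\Xi,L\mathcal V\Xi\rangle\le10\lambda\|\Xi\|^2$. On the range of $\mathcal V$ the forms of $H_\rho$ and $H_\sigma$ agree, and $E_\sigma\ge E_\rho$. If also $\mathcal P\Xi=0$, Eq. (13) bounds the same expectation below by $40\lambda\|\mathcal V\Xi\|^2$. Thus $\|\mathcal V\Xi\|\le\|\Xi\|/2$.

Now take a unit vector with an empty copy and $\hat L\le2\lambda$. By the first property, its image under $U_{\pi/2}$ is within $\eta$ of a vector $\Psi'$ with $\hat L\le4\lambda$. The component $\Xi=(1-\mathcal P)\Psi'$ satisfies $\|(1-\mathcal V)\Xi\|\le\eta$, so $\|\Xi\|\le2\eta$ by the second property. The image is therefore within $3\eta$ of the subspace

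$$\mathcal K=\{\hat L\le4\lambda,\ |\mathbf P|\le r\}.$$

*Closing the induction.* Let $A$ be normalized, and let $\Phi,\Psi$ be unit vectors in the range of $\Pi_\lambda$. The energies of the spectators in $A$ are not included in $\hat L$. With $Y=RWRAR+RARWR$,

$$
\langle\Phi,RAR\Psi\rangle=\langle U_{\pi/2}\Phi,RAR\,U_{\pi/2}\Psi\rangle+\int_0^{\pi/2}d\theta\,\langle U_\theta\Phi,YU_\theta\Psi\rangle .
$$

Since $\mathcal PA\mathcal P=0$, the first term is $\lesssim\eta\,b\lambda^{-4/3}$.

In the integral, we project both vectors onto $\hat L\le2\lambda$ and apply a second rotation, with a fresh copy. The derivative of $Y$ under this rotation is a sum of products of three couplings. By Eq. (14) it is $\lesssim\Lambda^2\lambda\,b^3\lambda^{-7/3}=\delta^2b\lambda^{-4/3}$. At the end of the rotation, we project both vectors onto $\mathcal K$. Each projection costs $\lesssim\eta\|Y\|\lesssim\delta^2b\lambda^{-4/3}$.

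It remains to bound $Y$ on $\mathcal K$. The modes of $W$ with $|\xi|<\lambda^2$ contribute $\lesssim\Lambda b^2\lambda^{-1}$. For the others, let $\beta_\nu$ denote the spectator operators in $W$. We commute $\beta_\nu$ to the right and $\beta_\nu^\dagger$ to the left, until they act on the outer vectors. This only adds $\omega_\nu$ to $\hat L$ in some resolvents, and leaves $|\mathbf P|\le r$ on both sides.

The momentum transferred by $O_\nu$ must then be cancelled by $A$ to within $2r$. We may therefore replace $\phi$ by its restriction $\phi_\nu$ to momenta within $2r$ of $\pm k\mathbf n$. This restriction satisfies $\int d\mathbf n\,\|\phi_\nu\|_2^2\lesssim r^2\lesssim\lambda$. For a unit vector $\Psi''$ in $\mathcal K$ we also have $\int d\nu\,|\xi|\,\|\beta_\nu\Psi''\|^2\le4\lambda$. By Eq. (14) and the Cauchy–Schwarz inequality, these modes contribute

$$
\lesssim b^2\lambda^{-2}\int d\nu\,\sqrt J\,\|\phi_\nu\|_2\,\|\beta_\nu\Psi''\|\lesssim\Lambda b^2\lambda^{-1}\Big(\int_{\lambda^2}^{\sigma}\frac{d\xi}{\xi}\Big)^{1/2}\lesssim\delta\,b\lambda^{-4/3}.
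$$

Altogether $\|\Pi_\lambda RAR\Pi_\lambda\|\lesssim\delta\,b\lambda^{-4/3}$. Since $\|\Pi_\lambda A\Pi_\lambda\|\le4\lambda^2\|\Pi_\lambda RAR\Pi_\lambda\|$, Eq. (11) follows once $\delta$ is below a fixed constant.

*Removal of the gap.* Equation (11) now holds at all scales, so Eqs. (12) and (13) hold for every $\rho>0$. For a ground state $\Psi$ at $\rho=0$, we have $\alpha_\nu\Psi=-\sqrt J\,(L+|\xi|)^{-1}O_\nu\Psi$. The same dyadic sum as before gives $\langle N\rangle\lesssim\delta^2$, which is (i).

For $\rho>0$, Eqs. (12) and (13) show that $H_\rho(0)$ has an eigenvector at $E_\rho$ with weight $1-O(\delta^2)$ on one of the four states with $N=0$. We fix this state along a sequence $\rho\to0$. Vectors with finitely many excitations form a core, on which $H_\rho(\mathbf P)\to H(\mathbf P)$. Hence $E_\rho$ decreases to $E$, and the spectral measures of the chosen state converge weakly. The atom of mass $1-O(\delta^2)$ at $E_\rho$ therefore leaves an atom of at least that mass at $E$. By spin symmetry, this is (ii).
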